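\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumitem,hyperref}
\setenumerate[0]{label=(\roman*)}
\DeclareMathOperator{\pr}{\mathsf{pr}}
\DeclareMathOperator{\rank}{\mathsf{rank}}
\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\newcommand{\Ho}{\mathsf H}
\newcommand{\NN}{\mathsf N}
\newcommand{\cc}{\mathsf c}
\newcommand{\sym}{\mathfrak S}
\newcommand{\reg}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[Stability of tautological bundles for arbitrary polarisations]{Stability of Tautological Bundles on Symmetric Products of Curves for Arbitrary Polarisations}
\author{Claude}
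\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a stable vector bundle on a complex curve $C$ of genus $g\ge1$. We prove that, for every polarisation of $C^{(n)}$, the tautological bundle $E^{[n]}$ is stable once the slope of $E$ avoids an explicit bounded interval. A single interval serves for all polarisations $x+t\theta$ if and only if $n\ne g+1$, and for $n\ge 8g$ we determine the smallest one up to an error $O(g/n)$. For $n\ge(g+1)(3g+1)\rank(E)^2$, we classify, in every degree, the bundles $E$ for which $E^{[n]}$ is stable for all these polarisations. Finally, for $g\ge2$, all Schur powers of a stable tautological bundle are stable, unless $n=2$ and $E$ is self-dual.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, and let $n\ge2$. A vector bundle $E$ on $C$ of rank $r$ and slope $\mu$ induces the \textit{tautological bundle} $E^{[n]}$ on the symmetric product $C^{(n)}$, whose fibre over a divisor $D$ is $\Ho^0(E|_D)$. There are two basic divisor classes on $C^{(n)}$: the ample class $x$ of $p+C^{(n-1)}$, and the pull-back $\theta$ of the theta class of the Jacobian. Half the class of the diagonal is $\delta=(n+g-1)x-\theta$.

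Extending results of \cite{AO,Mis,BN,DP,BD}, Krug \cite{Kr1} proved that $E^{[n]}$ is slope stable with respect to $x$ (denoted there by $H_n$) if $E$ is stable and $\mu\notin[-1,n-1]$, and semi-stable if $E$ is semi-stable and $\mu\notin(-1,n-1)$. He later computed the discriminant of $E^{[n]}$ in \cite{Kr2}, and studied simplicity and moduli in \cite{Kr3}. The stability results in these papers concern the single polarisation $x$. For $g\ge1$, however, the Picard number of $C^{(n)}$ is at least two, and stability does depend on the polarisation. For example, we will see that, for $n$ large and any line bundle $L$ of degree $n+g$, the bundle $L^{[n]}$ is unstable for some polarisation.

In the present paper, we let the polarisation vary. Every polarisation can be rescaled so as to satisfy the hypothesis of our first result, and the case $H=x$ is exactly Krug's theorem.

\begin{theorem}\label{thm:fixed}
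Let $H$ be a polarisation of $C^{(n)}$ such that $H-x$ is nef, and set $c:=\delta\cdot H^{n-1}-(n-1)\ge0$.
\begin{enumerate}
\item If $E$ is semi-stable and $\mu\notin(-1-c,\,n-1+c)$, then $E^{[n]}$ is semi-stable with respect to $H$.
\item If $E$ is stable and $\mu\notin[-1-c,\,n-1+c]$, then $E^{[n]}$ is stable with respect to $H$.
\end{enumerate}
\end{theorem}

The number $c$ is unbounded as $H$ varies, so one wants a bound which does not depend on $H$. We call a polarisation \textit{standard} if it has the form $x+t\theta$ with $t\in\mathbb R$. If $C$ is very general and $n\ge g/2+1$, every polarisation is a multiple of a standard one. We call a bounded interval $I$ \textit{uniform} if, for every (semi-)stable bundle $E$ of any rank with $\mu\notin I$, the bundle $E^{[n]}$ is (semi-)stable for all standard polarisations. We write
\[I_\eps:=[-1-\eps,\;n+2g-1+\eps]\,.\]

\begin{theorem}\label{thm:uniform}
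Let $g\ge1$.
\begin{enumerate}
\item A uniform interval exists if and only if $n\neq g+1$.
\item If $n\ge g+2$, then $I_\eps$ is uniform for $\eps=\frac{g(n+g+1)}{n-g-1}$. If $n\ge8g$, it is uniform for $\eps=\frac{3g}{n-2g-1}$.
\item If $n>2g$, every uniform interval contains the interior of $I_\eps$ for $\eps=\frac g{n-g}$.
\end{enumerate}
\end{theorem}

The restriction to standard polarisations is necessary: on a bielliptic curve of genus $2$, for every odd $n$, no bounded interval works for all polarisations at once (Proposition \ref{prop:bielliptic}).

We do not determine the exact endpoints of the smallest uniform interval. But if $n$ is large compared with the rank, we obtain a complete answer, with no hypothesis on the slope. Call a vector bundle $G$ on $C$ \textit{admissible} if $\Ho^1(G)=0$ and either $\Ho^0(G)=0$, or $G$ is globally generated and
\[\frac{h^0(F)}{\rank F}<\frac{h^0(G)}{\rank G}\qquad\text{for all subbundles $0\ne F\subsetneq G$.}\]

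\begin{theorem}\label{thm:criterion}
Let $g\ge1$, let $E$ be any vector bundle of rank $r$, and let $n\ge(g+1)(3g+1)r^2$. Then $E^{[n]}$ is stable for all standard polarisations if and only if $E$ is stable and one of the following holds:
\begin{enumerate}
\item $K_C\otimes E^\vee$ is admissible;
\item $E\otimes M^{-1}$ is admissible for general $M\in\Pic^n(C)$.
\end{enumerate}
\end{theorem}

For a line bundle $L$ of degree $d$, the first condition says that $h^0(L(p))=0$ for all $p\in C$, or that $d=g-1$ and $h^0(L)=0$. The second says that $d=n+g-1$ or $d\ge n+g+1$.

Our last result strengthens the conclusion of all these stability statements, including Krug's.

\begin{theorem}\label{thm:schur}
Let $g\ge2$, and assume that $E^{[n]}$ is stable with respect to some polarisation $H$. Then every non-zero Schur power $S^\lambda E^{[n]}$ is stable with respect to $H$, unless $n=2$ and $E\cong E^\vee$. In that case, $S^2E^{[2]}$ or $\wedge^2E^{[2]}$ is not stable.
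\end{theorem}

As in \cite{Mis,Kr1}, we pull subsheaves back to $C^n$, and we use the exact sequence of \cite{Kr1}. The key new point is that $H^{n-1}$ has many lifts to a movable curve class on $C^n$, and that the useful lifts are those which are far from $\sym_n$-invariant. For Theorem \ref{thm:criterion}, we also study the restrictions of $E^{[n]}$ to complete linear systems. In the relevant cases these are, up to duals and twists, generalised Schwarzenberger bundles in the sense of \cite{Arr}; for the stability of general Steiner bundles, see \cite{CHS}. Theorem \ref{thm:schur} is essentially a computation of the holonomy group of \cite{BK}.

In Section \ref{sec:prelim}, we describe the curve classes that we need, the pull-back of $E^{[n]}$ to $C^n$, and its restriction to linear systems. In Section \ref{sec:proof}, we derive a numerical criterion for stability and prove the theorems, apart from the negative statements in Theorem \ref{thm:uniform}. These are proved in Section \ref{sec:sharp}, which also contains the bielliptic example.

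\subsection*{Conventions}
We work over $\mathbb C$. Divisor and curve classes are taken modulo numerical equivalence, with real coefficients, and a polarisation is an ample class. Stability always means slope stability. We use freely that tensor and exterior products of semi-stable bundles on $C$ are semi-stable.

\section{Preliminaries}\label{sec:prelim}

\subsection{Slopes with respect to curve classes}
A curve class $\gamma$ on a smooth projective variety of dimension $n$ is \textit{movable} if it is non-negative on effective divisors, hence on pseudoeffective classes. Products of $n-1$ nef classes are movable. We define (semi-)stability with respect to $\gamma$ by means of the slope $\mu_\gamma(A)=\cc_1(A)\cdot\gamma/\rank A$; see \cite{GKP}. Stability with respect to a polarisation $H$ is the case $\gamma=H^{n-1}$. Recall that $H^{n-1}$ is strictly positive on non-zero pseudoeffective classes.

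\subsection{Curve classes on symmetric and cartesian products}
Let $\pi\colon C^n\to C^{(n)}$ be the quotient morphism and $\alpha\colon C^{(n)}\to\Pic^n(C)$ the Abel--Jacobi map. On $C^n$, let $x_i$ be the class of a fibre of the projection $\pr_i$, let $\Delta_{ij}$ be the pairwise diagonals, and let $C_i$ be a curve along which only the $i$-th coordinate varies. Then $\pi^*x=\sum x_i$, $\pi^*\delta=\sum_{i<j}\Delta_{ij}$, and $\pi_*C_i=x^{n-1}$. We use the classical formulae (see \cite{ACGH,BKLV})
\[\NN^1(C^{(n)})=\mathbb Rx\oplus\alpha^*\NN^1(\Pic^n(C))\,,\qquad x^{n-i}\theta^i=g(g-1)\cdots(g-i+1)\,.\]

Let $g\ge1$ in the rest of this subsection. A curve class $\gamma$ on $C^{(n)}$ is called \textit{standard} if $\alpha_*\gamma$ is a multiple of the class $[C]$ of the Abel--Jacobi curve. Such a class is determined by $x\cdot\gamma$ and $\theta\cdot\gamma$. By Poincar\'e's formula, all the classes $x^{n-1-i}\theta^i$ are standard.

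The following lemma is a dual form of the fact that $\delta$ lies on the boundary of the effective cone; compare \cite{Kou,BKLV}.

\begin{lemma}\label{lem:beta0}
There is a movable class $\beta_0$ on $C^n$ such that $x_i\cdot\beta_0=1$ and $\Delta_{ij}\cdot\beta_0=0$ for all $i\ne j$, and such that $\gamma_0:=\pi_*\beta_0$ is standard.
\end{lemma}
\begin{proof}
Choose a basis $\phi_1,\dots,\phi_g$ of $\Ho^0(K_C)$ which is orthonormal for $\sqrt{-1}\int\phi\wedge\bar\phi'$, and set
\[\kappa_{ij}=\frac{\sqrt{-1}}g\sum_{k=1}^g\pr_i^*\phi_k\wedge\pr_j^*\bar\phi_k\,,\qquad
\Omega=\sum_i\bigwedge_{m\ne i}\kappa_{mm}-\sum_{i\ne j}\kappa_{ij}\wedge\bigwedge_{m\ne i,j}\kappa_{mm}\,.\]
The real $(n-1,n-1)$-form $\Omega$ is closed, so it defines a curve class $\beta_0$. Clearly, $x_i\cdot\beta_0=1$.

Since $K_C$ is globally generated, at any given point we can choose coordinates such that $\kappa_{ij}=\sqrt{-1}\,k_{ij}\,dz_i\wedge d\bar z_j$ with $k_{ii}=1$. The matrix $(k_{ij})$ is a Gram matrix, hence positive semi-definite. For a semi-positive form $\psi=\sqrt{-1}\sum\psi_{ij}\,dz_i\wedge d\bar z_j$, we get
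\[\psi\wedge\Omega=\Bigl(\sum_{i,j}\psi_{ji}k_{ij}\Bigr)\bigwedge_m\kappa_{mm}\ge0\,.\]
Thus $\Omega$ is non-negative on every hypersurface, and $\beta_0$ is movable.

The forms $\Phi_k=\sum_i\pr_i^*\phi_k$ are the pull-backs of a basis of holomorphic $1$-forms on $\Pic^n(C)$. The integral $\sqrt{-1}\int\Phi_k\wedge\bar\Phi_l\wedge\Omega$ is zero for $k\ne l$, and is $n+n(n-1)/g$ for $k=l$. Hence $\alpha_*\gamma_0=\frac{n(n+g-1)}g[C]$. This gives $\theta\cdot\gamma_0=n(n+g-1)$, and so $\delta\cdot\gamma_0=0$. The numbers $\Delta_{ij}\cdot\beta_0$ are non-negative with sum zero, so they vanish.
\end{proof}

For $n\le g$, we set $\gamma_\infty:=\theta^{n-1}$. For $n>g$, we let $\gamma_\infty:=x^{n-1-g}\theta^g/g!$ be the class of a line in a fibre of $\alpha$. In both cases, $\gamma_\infty$ is a limit of positive multiples of $(x+t\theta)^{n-1}$ for $t\to\infty$.

\begin{lemma}\label{lem:decomp}
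If $H=x+t\theta$ is ample, then $H^{n-1}$ is a linear combination of $\gamma_0$ and $\gamma_\infty$ with positive coefficients.
\end{lemma}
\begin{proof}
All three classes are standard, so it suffices to compare the ratios $\sigma(\gamma)=(\theta\cdot\gamma)/(x\cdot\gamma)$. We have $\sigma(\gamma_0)=n+g-1$ and $\sigma(\gamma_\infty)=\max(0,g-n+1)$. Since $H^{n-1}$ is positive on $\theta$ and $\delta$, we have $0<\sigma(H^{n-1})<n+g-1$. This settles the case $n>g$.

Let $n\le g$. For $t\ge0$, the binomial expansion and $\sigma(x^{n-1-i}\theta^i)=g-i$ give $\sigma(H^{n-1})>g-n+1$. For $t<0$, the Khovanskii--Teissier inequality $(H^n)(x^n)\le(H^{n-1}x)(Hx^{n-1})$ reads $1+t\sigma(H^{n-1})\le1+tg$. Hence $\sigma(H^{n-1})\ge g$.
\end{proof}

\subsection{Line bundles in box products}

\begin{lemma}\label{lem:box}
Let $F_1,\dots,F_n$ be semi-stable bundles on $C$, and let $L$ be a line bundle on $C^n$ with a non-zero map to $F_1\boxtimes\dots\boxtimes F_n$. Then $\sum\mu(F_i)x_i-\cc_1(L)$ is pseudoeffective.
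\end{lemma}
\begin{proof}
For $k\ge1$, choose line bundles $L_i$ of degree $\lceil k\mu(F_i)\rceil+2g$. The bundle $L_i\otimes(F_i^{\otimes k})^\vee$ is semi-stable of slope at least $2g$, hence globally generated. So $F_i^{\otimes k}$ is a subbundle of a direct sum of copies of $L_i$, and there is a non-zero map $L^{\otimes k}\to L_1\boxtimes\dots\boxtimes L_n$. Divide the class of its zero divisor by $k$, and let $k\to\infty$.
\end{proof}

\subsection{Pull-back of tautological bundles to the cartesian product}
Let $\Xi\cong C^{(n-1)}\times C$ be the universal divisor, with projections $a\colon\Xi\to C^{(n)}$ and $b\colon\Xi\to C$. The functor $E\mapsto E^{[n]}=a_*b^*E$ is exact, and $\cc_1(E^{[n]})=r(\mu x-\delta)$. Hence, stability of $E^{[n]}$ for some polarisation implies stability of $E$.

Evaluation at the $n$ points gives an $\sym_n$-equivariant inclusion $\pi^*E^{[n]}\subset\bigoplus_i\pr_i^*E$, which is an equality away from the diagonals. By \cite[Sect.\ 1.6]{Kr1}, forgetting the last point maps $\pi^*E^{[n]}$ onto the pull-back of $E^{[n-1]}$, with kernel $\pr_n^*E(-\sum_{i<n}\Delta_{in})$. Let $V_m\subset\pi^*E^{[n]}$ be the subsheaf of sections whose first $m$ components vanish. By iteration, we get
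\begin{equation}\label{eq:graded}
V_{m-1}/V_m\cong\pr_m^*E\Bigl(-\sum_{i<m}\Delta_{im}\Bigr)\qquad\text{for $m=1,\dots,n$.}
\end{equation}

\subsection{Restriction to linear systems}\label{subsec:linear}
Let $n>g\ge1$, and let $M$ be a non-special, globally generated line bundle of degree $n$, for example a general one. Let $Q_M$ be the dual of the kernel of $\Ho^0(M)\otimes\reg_C\to M$. It has slope $n/(n-g)$. The preimage $\Xi_M\subset|M|\times C$ of $|M|\cong\mathbb P^{n-g}$ in $\Xi$ is a projective bundle over $C$, with $b_*a^*\reg(1)=Q_M$. It is also the zero divisor of a section of $\reg(1)\boxtimes M$.

For a vector bundle $G$ on $C$, we set $S(G):=(G\otimes M)^{[n]}|_{|M|}$. The ideal sheaf sequence of $\Xi_M$ gives the exact sequence
\begin{multline}\label{eq:steiner}
0\to\Ho^0(G)\otimes\reg(-1)\to\Ho^0(G\otimes M)\otimes\reg\to S(G)\\
\to\Ho^1(G)\otimes\reg(-1)\to\Ho^1(G\otimes M)\otimes\reg\to0\,,
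\end{multline}
whose first map is multiplication of sections. In particular, $\deg S(G)=\chi(G)$. The relative dualising sheaf of $\Xi_M\to|M|$ is the restriction of $\reg(1)\boxtimes(K_C\otimes M)$. Therefore,
\begin{equation}\label{eq:dual}
E^{[n]}|_{|M|}=S(E\otimes M^{-1})\,,\qquad\bigl(E^{[n]}|_{|M|}\bigr)^\vee\cong S(K_C\otimes E^\vee)(1)\,.
\end{equation}

\begin{lemma}\label{lem:fibre}
If $E^{[n]}|_{|M|}$ is (semi-)stable for general $M$, then $E^{[n]}$ is (semi-)stable with respect to $\gamma_\infty$. If $E^{[n]}|_{|M|}$ is not semi-stable for general $M$, then $E^{[n]}$ is not semi-stable with respect to $x+t\theta$ for $t\gg0$.
\end{lemma}
\begin{proof}
The $\gamma_\infty$-slope of a subsheaf is the slope of its restriction to a general fibre of $\alpha$. This gives the first assertion. In the second case, the relative Harder--Narasimhan filtration \cite[Thm.\ 2.3.2]{HL} yields a subsheaf of $E^{[n]}$ of strictly larger $\gamma_\infty$-slope, and this strict inequality persists for $t\gg0$.
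\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{General part of the proof}
We consider the divisor classes
\[\lambda_m:=\mu x_m-\sum_{i<m}\Delta_{im}\,,\qquad P_m:=\sum_{j\le m}\lambda_j-\frac mn\sum_{j\le n}\lambda_j\]
on $C^n$. Let $A\subset E^{[n]}$ be a subsheaf of rank $s$ with $0<s<nr$. We set $D_A:=\frac s{nr}\cc_1(E^{[n]})-\cc_1(A)$, so that stability with respect to $H$ means that $D_A\cdot H^{n-1}>0$ for all such $A$. Let $A_m\subset V_{m-1}/V_m$ be the graded pieces of the induced filtration of $\pi^*A$, and let $s_m:=\rank A_m$.

\begin{prop}\label{prop:key}
Let $E$ be semi-stable.
\begin{enumerate}
\item We have $s_1\ge\dots\ge s_n$, and the class $\pi^*D_A+\sum_{m<n}(s_m-s_{m+1})P_m$ is pseudoeffective.
\item If $E$ is stable and $s_1=s_n$, then $D_A\cdot H^{n-1}>0$ for every polarisation $H$.
\end{enumerate}
\end{prop}
\begin{proof}
The number $s_m$ is the rank of the projection of $\pi^*A\cap V_{m-1}$ to $\pr_m^*E$. The transposition $(m,m+1)$ preserves $\pi^*A\cap V_{m-1}$, so $s_m$ is also the rank of its projection to $\pr_{m+1}^*E$. Hence $s_m\ge s_{m+1}$.

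By summation by parts, the class in (i) equals $\sum_m(s_m\lambda_m-\cc_1(A_m))$. Each summand is pseudoeffective, by \eqref{eq:graded} and Lemma \ref{lem:box} applied to a twist of $\det A_m$ and to $\pr_m^*\wedge^{s_m}E$.

In the situation of (ii), we have $0<s_n<r$. Restricting $A_n$ to a general $C_n$ and using the stability of $E$, we get $(s_n\lambda_n-\cc_1(A_n))\cdot C_n>0$. So $\pi^*D_A$ is pseudoeffective and non-zero, and it has positive degree with respect to the polarisation $\pi^*H$.
\end{proof}

\begin{cor}\label{cor:key}
Let $E$ be semi-stable, and let $\beta$ be a movable class on $C^n$ with $P_m\cdot\beta\le0$ for $0<m<n$.
\begin{enumerate}
\item If $\pi_*\beta$ is a positive multiple of $H^{n-1}$ for a polarisation $H$, then $E^{[n]}$ is semi-stable with respect to $H$.
\item If $g\ge1$ and $\pi_*\beta$ is a positive multiple of $\gamma_\infty$, then $E^{[n]}$ is semi-stable for all standard polarisations.
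\end{enumerate}
If $E$ is stable and all the inequalities $P_m\cdot\beta\le0$ are strict, we get stability in both cases.
\end{cor}
\begin{proof}
Proposition \ref{prop:key}(i) gives $D_A\cdot\pi_*\beta\ge-\sum(s_m-s_{m+1})P_m\cdot\beta\ge0$. If all $P_m\cdot\beta$ are negative, equality forces $s_1=s_n$, and Proposition \ref{prop:key}(ii) applies. This proves the assertions in case (i). Since $P_m\cdot\beta_0=0$, Lemma \ref{lem:decomp} reduces (ii) to (i), applied to a positive combination of $\beta$ and $\beta_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fixed}}
The class $\gamma':=H^{n-1}-x^{n-1}=(H-x)\sum_{i}H^ix^{n-2-i}$ is a sum of products of nef classes, and $\delta\cdot\gamma'=c$. So $\beta':=\pi^*\gamma'/n!$ is movable and $\sym_n$-invariant, with $\Delta_{ij}\cdot\beta'=c/\binom n2$. We compute
\[P_m\cdot\beta'=c\,\frac{m(n-m)}{n(n-1)}\,,\qquad P_m\cdot C_1=\frac{n-m}n(\mu+1)\,,\qquad P_m\cdot C_n=-\frac mn(\mu-n+1)\,.\]
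Now apply Corollary \ref{cor:key}(i) to $\beta'+C_1$ if $\mu\le-1-c$, and to $\beta'+C_n$ if $\mu\ge n-1+c$. \qed

\subsection{Uniform intervals for $n\ge g+2$}
In this subsection, we prove Theorem \ref{thm:uniform}(ii). We lift the line $\gamma_\infty$ to a class on $C^n$ along which only $k$ points move, and the first of them moves as fast as possible.

Let $k<n$ be an integer with $k=g+1$ or $k\ge2g$. Let $Y$ be a general fibre of the map
\[C^n\to\Pic^k(C)\times C^{n-k}\,,\qquad(p_1,\dots,p_n)\mapsto(\reg(p_1+\dots+p_k),p_{k+1},\dots,p_n)\,,\]
and let $M\in\Pic^k(C)$ be the corresponding line bundle. The bundle $Q_M$ is semi-stable: it has rank one for $k=g+1$, and for $k\ge2g$ this is \cite[Thm.\ 1.2]{But}. The map $Y\to\Xi_M$ which sends $(p_i)$ to $(p_1+\dots+p_k,p_1)$ is finite and flat, and the hyperplane class of $|M|$ pulls back to $h:=(x_1+\dots+x_k)|_Y$. The normalised hyperplane class of a semi-stable bundle is nef \cite[Prop.\ 6.4.11]{Laz}. Hence $\xi:=h-\frac k{k-g}x_1$ is nef on $Y$, which has pure dimension $k-g$.

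A given effective divisor on $C^n$ contains no component of a general $Y$. So $\xi^{k-g-1}\cdot Y$ is a movable class on $C^n$. On $\Xi_M$, we have $h^{k-g}=k$ and $h^{k-g-1}x_1=1$, and therefore $\xi^{k-g-1}h=\frac k{k-g}$ and $\xi^{k-g-1}x_1=1$. Let $\beta$ be the multiple of $\xi^{k-g-1}\cdot Y$ of $h$-degree one. Then $\pi_*\beta=\gamma_\infty$. Moreover, $\beta$ is invariant under permutations of $2,\dots,k$, and the numbers $e_j:=x_j\cdot\beta$ are
\[e_1=1-\frac gk\,,\qquad e_2=\dots=e_k=\frac g{k(k-1)}\,,\qquad e_{k+1}=\dots=e_n=0\,.\]
This sequence is non-increasing and not constant.

On $Y\times C$, the graphs of $\pr_1,\dots,\pr_k$ add up to a divisor with associated line bundle $\reg(1)\boxtimes M$. For $j\le k$, restriction to the $j$-th graph gives the relation $\sum_{i\le k,\,i\ne j}\Delta_{ij}+(2-2g)x_j=h+kx_j$ on $Y$. Furthermore, $\Delta_{ij}\cdot\beta=e_j$ for $i>k$. Together, this yields
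\begin{equation}\label{eq:hurwitz}
\sum_{i\ne j}\Delta_{ij}\cdot\beta=1+(n+2g-2)e_j\qquad\text{for $j=1,\dots,n$.}
\end{equation}
For $u>0$, we set
\[y_j:=ue_j+\sum_{i<j}\Delta_{ij}\cdot\beta-1\,,\qquad\bar y:=\frac1n\sum_jy_j=\frac{u+g-1}n\,,\qquad T_m(u):=\sum_{j\le m}(y_j-\bar y)\,.\]
If $\mu=-u$, then $\lambda_j\cdot\beta=-1-y_j$, and so $P_m\cdot\beta=-T_m(u)$. Let $\beta^{\mathrm{op}}$ be obtained from $\beta$ by reversing the order of the factors. If $\mu=n+2g-2+u$, then \eqref{eq:hurwitz} gives $\lambda_{n+1-j}\cdot\beta^{\mathrm{op}}=y_j$, and so $P_m\cdot\beta^{\mathrm{op}}=-T_{n-m}(u)$. By Corollary \ref{cor:key}(ii), it remains to prove that $T_m(u)>0$ for all $u>1+\eps$ and $0<m<n$.

The coefficient of $u$ in $T_m(u)$ is $\sum_{j\le m}e_j-\frac mn>0$. So it suffices to show that $T_m(u)\ge0$ for $u=1+\eps$. From $(k-1)\Delta_{12}\cdot\beta=1+(k+2g-2)e_1$, we get
\[y_1=u\Bigl(1-\frac gk\Bigr)-1\,,\qquad y_2=\frac{g(u+k-2g+2)}{k(k-1)}\,.\]
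For $2\le j<k$, we have $y_{j+1}-y_j=\Delta_{j,j+1}\cdot\beta\ge0$. For $j>k$, we have $y_j=0<\bar y$. Since $T_n=0$, all the $T_m$ are non-negative as soon as
\begin{equation}\label{eq:two}
y_1\ge\bar y\quad\text{and}\quad y_2\ge\bar y\,.
\end{equation}

For the first value of $\eps$, we have $u=\frac{(g+1)(n+g-1)}{n-g-1}$, and we take $k=g+1$. Then $y_1=\bar y$ and $y_2=y_1+\frac4{g+1}$, so \eqref{eq:two} holds.

For the second value, we have $u=\frac{n+g-1}{n-2g-1}$, and we take $k=\lceil n/2\rceil\ge4g$. Then $y_1\ge u(1-\frac{2g}n)-1=\bar y$. As $n>2(k-1)$, the inequality $y_2\ge\bar y$ follows from $2g(u+k-2g+2)\ge k(u+g-1)$, that is, from
\[g(k-4g+6)\ge\eps(k-2g)\,.\]
Here, the left side is at least $6g$, and the right side is at most $3g$. \qed

\subsection{Uniform intervals for $n\le g$}
We now prove that a uniform interval exists for $2\le n\le g$. The class $\Theta:=\pi^*\theta$ is big and nef, and we perturb the invariant lift $\Theta^{n-1}$ of $n!\,\gamma_\infty$.

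Let $C_{ij}\subset C^n$ be a general curve along which $p_i=p_j$ varies and the other coordinates are fixed. With $w=(n-1,-1,\dots,-1)$, we set
\[\zeta_{ij}:=C_{ij}-C_i-C_j\,,\qquad\zeta:=\sum_iw_iC_i-\frac1{2g}\sum_{i<j}(w_i+w_j)\zeta_{ij}\,.\]
Then $x_i\cdot\zeta=w_i$. The $\sym_n$-average of $\zeta$ is zero, so $\pi_*\zeta=0$, and $\zeta$ vanishes on invariant divisor classes.

We claim that $Z\cdot\zeta=0$ for every prime divisor $Z\subset C^n$ with $Z\cdot\Theta^{n-1}=0$. Such a divisor is contracted by $\alpha\circ\pi$, so it lies in the locus where $h^0(p_1+\dots+p_n)\ge2$. Suppose first that $C$ is not hyperelliptic. For $n<g$, this locus has codimension at least two by Martens' theorem \cite[Ch.\ IV, \S5]{ACGH}. For $n=g$, it consists of the tuples contained in a canonical divisor. It is then irreducible, because the monodromy group of a general canonical divisor is the full symmetric group \cite[Ch.\ III, \S1]{ACGH}. Hence $Z$ is invariant, and the claim holds.

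If $C$ has a hyperelliptic involution $\iota$, the locus is the union of the divisors $Z_{ij}=\{p_j=\iota(p_i)\}$. We have $Z_{ij}\cdot\zeta_{ij}=(2g+2)-2=2g$, and $Z_{ij}\cdot\zeta_{kl}=0$ for the other pairs $\{k,l\}$. Since $Z_{ij}\cdot\sum_kw_kC_k=w_i+w_j$, the claim follows in this case too.

Write $\Theta=B+N$ with $B$ ample and $N$ effective. If a prime divisor $Z$ is not a component of $N$, then $Z\cdot\Theta^{n-1}\ge Z\cdot B^{n-1}$, because $\Theta^{n-1}-B^{n-1}=N\sum_i\Theta^iB^{n-2-i}$. The ratio $|Z\cdot\zeta|/(Z\cdot B^{n-1})$ is bounded on effective divisors. Each of the finitely many components of $N$ either has positive degree on $\Theta^{n-1}$, or is covered by the claim. Hence, for small $\eta>0$, both classes $\beta_\pm:=\Theta^{n-1}\pm\eta\zeta$ are movable.

The number $P_m\cdot\beta_\pm$ is an affine function of $\mu$ with linear part $\pm\eta(n-m)\mu$. So Corollary \ref{cor:key}(ii) applies to $\beta_+$ for $\mu\ll0$ and to $\beta_-$ for $\mu\gg0$, with strict inequalities and with bounds independent of $E$. \qed

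\subsection{The stability criterion for large $n$}
Let $g\ge1$ and $n\ge(g+1)(3g+1)r^2$. Note that this implies $n\ge8g$.

\begin{prop}\label{prop:steiner}
Let $M\in\Pic^n(C)$, and let $G$ be stable of rank $r$ with $0\le\nu<g+1$, where $\nu:=\chi(G)/r$. Then $S(G)$ is semi-stable if and only if $G$ is admissible. If $G$ is admissible and $\nu>0$, then $S(G)$ is stable.
\end{prop}
\begin{proof}
We have $\mu(S(G))=\nu/n\ge0$ and $\Ho^1(G\otimes M)=0$. By \eqref{eq:steiner}, semi-stability forces $\Ho^1(G)=0$, which we assume from now on. If $\nu=0$, then $G$ is admissible and $S(G)$ is trivial. So let $\nu>0$, and set $U:=\Ho^0(G)$, a space of dimension $\nu r$.

Suppose that $G$ is not globally generated. Then some surjection $G\to\mathbb C_p$ kills $U$. Since $G\otimes M$ is globally generated, we obtain a non-zero functional on $\Ho^0(G\otimes M)$ which kills $U\cdot\Ho^0(M)$. This gives a destabilising surjection $S(G)\to\reg$.

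Suppose next that a subbundle $F\subset G$ of rank $0<\rho<r$ has $h^0(F)\ge\nu\rho$. By \eqref{eq:steiner}, the image of $\Ho^0(F\otimes M)\otimes\reg$ in $S(F)\subset S(G)$ has degree $h^0(F)$. By the stability of $G$, this exceeds $\chi(F)=\deg S(F)$. So the image has rank less than $n\rho$, and it destabilises $S(G)$.

Conversely, let $G$ be admissible. We first note that
\begin{equation}\label{eq:mult}
U\cdot\Ho^0(M)=\Ho^0(G\otimes M)\,.
\end{equation}
Indeed, let $R$ be the kernel of $U\otimes\reg_C\to G$. Subsheaves of $R$ have non-positive degree, so quotients of $R$ have degree at least $-\deg G>-2gr>2g-2-n$. Thus $\Hom(R,K_C\otimes M^{-1})=0$, which means $\Ho^1(R\otimes M)=0$.

Let $W$ be a torsion-free quotient of $S(G)$ with $0<\rank W<nr$. We have to prove that $n\deg W>\nu\rank W$. Choose a point $[v_0]\in|M|$ at which $W$ is locally free, and let $q\colon\Ho^0(G\otimes M)\to W_0$ be the surjection onto the fibre of $W$ at this point. For $v\in\Ho^0(M)$, we define $\phi_v\colon U\to W_0$ by $\phi_v(w)=q(vw)$. Fix a general $v$, and let $e$ be the rank and $U'$ the kernel of $\phi_v$.

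The sheaf $W$ is locally free along the line through $[v_0]$ and $[v]$. On this line, it is globally generated, so it is the sum of an ample bundle and a trivial bundle. The induced map from $\Ho^0(G\otimes M)\otimes\reg$ to the trivial summand is constant, and it kills $vU$, as we see at the point $[v]$. So $\phi_v$ takes values in the fibre of the ample summand. Hence
\[e\le\deg W\,.\]
If $U'=0$, then $e=\nu r$ and we are done. Otherwise, let $\rho>0$ be the rank of the subsheaf of $G$ generated by $U'$.

We use an observation of Flanders \cite{Fla}: for every $v'$, the space $\phi_{v'}(U')$ lies in the image of $\phi_v$. For otherwise, $\phi_{v+\eta v'}$ would have rank greater than $e$ for small $\eta\ne0$. Therefore $\dim q(U'\cdot\Ho^0(M))\le e$. Choosing $\rho$ generically independent sections in $U'$, we see that $\dim U'\cdot\Ho^0(M)\ge\rho(n-g+1)$. Using $e\le\nu r$ and $\nu<g+1$, we get
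\begin{equation}\label{eq:rank}
\rank W\le e+r(n+\nu)-\rho(n-g+1)<n(r-\rho)+(3g+1)r\,.
\end{equation}
Moreover, $e>\nu(r-\rho)$. For $\rho<r$, this holds because admissibility gives $\dim U'<\nu\rho$. For $\rho=r$, it holds because $e=0$ would imply $q=0$ by \eqref{eq:mult}. As $r\nu$ is an integer, we even have $e\ge\nu(r-\rho)+\frac1r$. Now \eqref{eq:rank} gives
\[\nu\rank W<n\nu(r-\rho)+(g+1)(3g+1)r\le n\Bigl(\nu(r-\rho)+\frac1r\Bigr)\le n\deg W\,.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
We may assume that $E$ is stable. Let $M\in\Pic^n(C)$ be general. If $g-1<\mu<n+g-1$, both bundles in the statement have negative Euler characteristic, so they are not admissible. In this case, $E^{[n]}|_{|M|}$ has negative degree, and a section of $E$ induces a non-zero section of it. By Lemma \ref{lem:fibre}, the theorem holds in this range.

We set $G:=K_C\otimes E^\vee$ if $\mu\le g-1$, and $G:=E\otimes M^{-1}$ if $\mu\ge n+g-1$. Then $\nu:=\chi(G)/r\ge0$, and the other bundle in the statement is not admissible.

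Suppose that $\nu\ge g+1$, that is, $\mu\le-2$ or $\mu\ge n+2g$. Since $\frac{3g}{n-2g-1}<1$, Theorem \ref{thm:uniform}(ii) gives stability, and we must check that $G$ is admissible. It is non-special and globally generated, as $\mu(G)\ge2g$. Let $F'$ be a Harder--Narasimhan factor of a proper subbundle of $G$, so that $\mu(F')<\mu(G)$. If $\mu(F')>2g-2$, then $h^0(F')=\chi(F')<\nu\rank F'$. Otherwise, a twist of $F'$ by an effective divisor has slope in $(2g-2,2g-1]$, and so $h^0(F')\le g\rank F'<\nu\rank F'$. Summing over the factors proves admissibility.

Now let $\nu<g+1$. By \eqref{eq:dual}, Proposition \ref{prop:steiner} and Lemma \ref{lem:fibre}, admissibility of $G$ is necessary. Assume that it holds, and let $A\subset E^{[n]}$ have rank $0<s<nr$. The same results give $D_A\cdot\gamma_\infty\ge0$, with strict inequality for $\nu>0$. Proposition \ref{prop:key}(i) gives $D_A\cdot\gamma_0\ge0$. By Lemma \ref{lem:decomp}, we are done unless $\nu=0$ and both numbers vanish. To exclude this, it suffices to show that $D_A\cdot x^{n-1}>0$ when $\nu=0$. For $\mu=n+g-1$, this is Krug's theorem.

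There remains the case $\mu=g-1$, where $\Ho^0(E)=0$. By Proposition \ref{prop:key}(ii), we may assume that $s_n<s/n$. We restrict to a general curve $C_n$. By \eqref{eq:graded} for the reversed order of the factors, $\pi^*E^{[n]}|_{C_n}$ is filtered by $E$ and bundles of the form $\reg_C(-p)^{\oplus r}$, so it has no sections. The original order gives an exact sequence
\[0\to A'\to\pi^*A|_{C_n}\to A''\to0\]
with $\rank A'=s_n$ and $A''$ a subsheaf of a trivial bundle. Since $A''$ then embeds into a trivial bundle of its own rank $s-s_n$, and the middle term has no sections, we get
\[s-s_n+\deg A''\le h^0(A'')\le h^1(A')=s_n(g-1)-\deg A'\,.\]
Thus $\cc_1(A)\cdot x^{n-1}\le gs_n-s<s\frac{g-n}n$. As $\frac{g-n}n$ is the slope of $E^{[n]}$ with respect to $x$, this is the required inequality.
\end{proof}

\subsection{Stability of Schur powers}
In this subsection, we assume that $g\ge2$.

\begin{lemma}\label{lem:poles}
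Let $F_1,\dots,F_m$ be semi-stable bundles on $C$, and let $t$ be a rational section of $F_1\boxtimes\dots\boxtimes F_m$ with poles only along the diagonals. If $\sum\mu(F_i)<0$, then $t=0$. If $\sum\mu(F_i)=0$, then $t$ is regular.
\end{lemma}
\begin{proof}
The case $m=1$ is clear, so let $m\ge2$. If $t\ne0$, we apply Lemma \ref{lem:box} to $L=\reg(-k\sum\Delta_{ij})$ with $k\gg0$, and intersect with $\beta_0$. This gives $\sum\mu(F_i)\ge0$.

Now let $\sum\mu(F_i)=0$, and suppose that $t$ has a pole of order $k>0$ along $\Delta_{12}\cong C^{m-1}$. Its leading coefficient is a non-zero rational section of $(F_1\otimes F_2\otimes K_C^{-k})\boxtimes F_3\boxtimes\dots\boxtimes F_m$ with poles only along the diagonals. This contradicts the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schur}]
We write $V:=E^{[n]}$. The bundle $E$ is stable. Also $E\not\cong\reg_C$, since the trace splits off a trivial summand from $\reg_C^{[n]}$. By \cite{UY}, the stable bundle $V$ has a Hermite--Einstein metric. We recall from \cite{Kob} that tensor and Schur powers of $V$ are then Hermite--Einstein, that all endomorphisms of such a bundle are parallel, and that such a bundle is stable if it is simple. In particular, the algebras $\End(V^{\otimes k})$ are closed under adjoints.

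\emph{Step 1: Endomorphisms as constant tensors.} By \cite{NS} and a conformal change of the metric, $E$ has a Hermitian metric with curvature $\mu\,\eta\cdot\mathrm{id}_E$, where $\eta$ is a $2$-form vanishing on a disc $B\subset C$. We trivialise $E|_B=U\otimes\reg_B$ by parallel sections. Let $\Gamma\subset\GL(U)$ be the closure of the holonomy group. It is compact, and $U$ is a non-trivial irreducible representation of $\Gamma$. Hence, the compact group $\Gamma^n\rtimes\sym_n$ acts irreducibly on $W:=U_1\oplus\dots\oplus U_n$, where $U_i=U$. It preserves the direct sum metric on $W$.

Let $t\in\End(V^{\otimes k})$. Then $\pi^*t$ is a rational endomorphism of $(\bigoplus\pr_i^*E)^{\otimes k}$ with poles only along the diagonals. Its components are sections of bundles $F_1\boxtimes\dots\boxtimes F_n$, where the $F_i$ are tensor products of copies of $E$ and $E^\vee$, and $\sum\mu(F_i)=0$. By Lemma \ref{lem:poles}, they are regular. By the K\"unneth formula, a component can only be non-zero if all the $F_i$ have degree zero. Then the $F_i$ are unitary flat, and the component is parallel. Hence, over $B^n$, the section $\pi^*t$ is a constant endomorphism of $W^{\otimes k}$ which commutes with $\Gamma^n\rtimes\sym_n$.

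This identifies $\End(V^{\otimes k})$ with a subalgebra $\mathcal A_k\subset\End(W^{\otimes k})$. We consider the algebraic group
\[\mathsf G:=\{f\in\GL(W)\mid f^{\otimes k}\text{ commutes with }\mathcal A_k\text{ for all }k\}\supset\Gamma^n\rtimes\sym_n\]
and its Lie algebra $\mathfrak g$. If $\mathsf G=\GL(W)$, then all non-zero $S^\lambda V$ are simple by Schur's lemma, hence stable.

\emph{Step 2: Adjoints.} We identify $W$ with the fibre of $\pi^*V$ at a point of $B^n$ outside the diagonals. The Hermite--Einstein metric of $V$ gives a metric $h$ on $W$ for which the $\mathcal A_k$, and hence $\mathsf G$, are closed under adjoints. Therefore, the $h$-unitary elements form a maximal compact subgroup of $\mathsf G$, and every compact subgroup of $\mathsf G$ is conjugate into it \cite{Mos}. So there is an $f\in\mathsf G$ such that $f^*h$ is invariant under $\Gamma^n\rtimes\sym_n$. By irreducibility, $f^*h$ is a multiple of the direct sum metric. As $f^{\otimes k}$ commutes with $\mathcal A_k$, the algebra $\mathcal A_k$ is closed under adjoints for the direct sum metric too.

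\emph{Step 3: Regularity along the diagonal.} Let $W=W_+\oplus W_-$ be the eigenspace decomposition for the transposition $(1,2)$. Near a general point of $\Delta_{12}\cap B^n$, the sheaf $\pi^*V$ consists of the sections of $W\otimes\reg$ whose first two components agree on $\Delta_{12}$. This means that
\[\pi^*V=(W_+\otimes\reg)\oplus(W_-\otimes\reg(-\Delta_{12}))\,.\]
We grade $W^{\otimes k}$ by the number of factors $W_-$. Every $t\in\mathcal A_k$ is constant and preserves $\pi^*V^{\otimes k}$, so it has no component which raises the degree. The grading is orthogonal, and by Step 2 the same applies to the adjoint of $t$. So $t$ preserves the grading. This shows that $\mathfrak g$ contains the projector onto $W_-$.

\emph{Step 4: The Lie algebra.} Let $\Pi_i$ be the projector onto $U_i$. For $\sigma\in\Gamma$, let $X_\sigma\in\End(W)$ have the two non-zero blocks $\sigma\colon U_2\to U_1$ and $\sigma^{-1}\colon U_1\to U_2$. Step 3 says that $\Pi_1+\Pi_2-X_1\in\mathfrak g$. Conjugation by $(\sigma,1,\dots,1)$ gives $\Pi_1+\Pi_2-X_\sigma\in\mathfrak g$. The average of $X_\sigma$ over $\Gamma$ is zero, since $U$ has no invariants. Hence $\Pi_1+\Pi_2$ and all the $X_\sigma$ lie in $\mathfrak g$.

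If $n\ge3$, then also $\Pi_1+\Pi_3\in\mathfrak g$, and the only non-zero block of $X_\sigma+[\Pi_1+\Pi_3,X_\sigma]$ is $2\sigma\colon U_2\to U_1$. By Burnside's theorem, $\Hom(U_2,U_1)\subset\mathfrak g$. If $n=2$ and $E\not\cong E^\vee$, then $U$ and $U^\vee$ are non-isomorphic irreducible representations. So the image of $\Gamma$ spans $\End(U)\oplus\End(U^\vee)$, which means that the $X_\sigma$ span $\Hom(U_2,U_1)\oplus\Hom(U_1,U_2)$. In both cases, by $\sym_n$-symmetry, $\mathfrak g$ contains $\Hom(U_i,U_j)$ for all $i\ne j$. These spaces generate $\mathfrak{sl}(W)$, and $\mathsf G$ contains the scalars. Thus $\mathsf G=\GL(W)$.

\emph{Step 5: The exception.} Let $n=2$ and $E\cong E^\vee$. As $E$ is simple, the perfect pairing on $E$ is symmetric or alternating, and $r\ge2$ in the second case. It induces a surjection $V\otimes V\to\reg_C^{[2]}/\reg_{C^{(2)}}$ onto a line bundle of class $-\delta$, which has the same slope as $V\otimes V$. This surjection factors through $S^2V$ or $\wedge^2V$, respectively. That bundle has rank greater than one, so it is not stable.
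\end{proof}

\section{Sharpness of the conditions}\label{sec:sharp}

In this section, we complete the proof of Theorem \ref{thm:uniform}, and we show that it does not extend to all polarisations.

Let first $n=g+1$. A general $|M|$ is a line, on which $E^{[n]}$ has rank $nr$ and degree $\deg E-2gr$. If $nr$ does not divide this degree, the restriction is not semi-stable. There are line bundles of arbitrarily large degree with this property. By Lemma \ref{lem:fibre}, there is no uniform interval. This finishes the proof of part (i).

For part (iii), we use a construction in the spirit of Raynaud \cite{Ray}.

\begin{lemma}\label{lem:raynaud}
Let $\mathcal F$ be a vector bundle on $C\times\Pic^n(C)$ whose restrictions $\mathcal F_M$ to $C\times\{M\}$ have slope $\mu_0$, and let $\eta>0$. Then there is a stable bundle $G$ on $C$ with $\mu(G)>\mu_0-\eta$ and $\Hom(G,\mathcal F_M)\ne0$ for general $M$.
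\end{lemma}
\begin{proof}
Let $L$ be the pull-back of a principal polarisation of $\Pic^n(C)$, and let $F_k:=\pr_{C*}(\mathcal F\otimes L^k)$. By Serre vanishing and Riemann--Roch, the rank and the Euler characteristic of $F_k$ are $k^g\rank\mathcal F_M$ and $k^g\chi(\mathcal F_M)$, up to $O(k^{g-1})$. Hence $\mu(F_k)\to\mu_0$. For $k\gg0$, let $G\subset F_k$ be a stable subbundle of maximal slope. The adjoint map $\pr_C^*G\to\mathcal F\otimes L^k$ is non-zero, so it is non-zero on a general $C\times\{M\}$.
\end{proof}

Let $n>2g$, $\eps=\frac g{n-g}$, and $0<\eta<\eps$. Using a Poincar\'e bundle, we see that the bundles $Q_M$ and $K_C\otimes M\otimes Q_M$ form two families as in the lemma. Their slopes are $1+\eps$ and $n+2g-1+\eps$.

For the first family, we take $E=G^\vee$, so that $\mu<-1-\eps+\eta$. Then $E^{[n]}|_{|M|}(1)$ has negative degree $\chi(E)$, while its space of sections $\Ho^0(E\otimes Q_M)$ is non-zero. For the second family, we take $E=G$, so that $\mu>n+2g-1+\eps-\eta$. By \eqref{eq:dual}, the dual of $E^{[n]}|_{|M|}$ has negative degree, while its space of sections $\Hom(E,K_C\otimes M\otimes Q_M)$ is non-zero. In both cases, Lemma \ref{lem:fibre} shows that $\mu$ lies in every uniform interval. Letting $\eta\to0$ proves Theorem \ref{thm:uniform}(iii).

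\begin{prop}\label{prop:bielliptic}
Let $C$ be a curve of genus $2$ with a double cover $f\colon C\to C'$ of an elliptic curve, and let $n\ge3$ be odd. Then there are stable bundles $E$ of arbitrarily negative slope such that $E^{[n]}$ is not semi-stable for some polarisation.
\end{prop}
\begin{proof}
Consider the fibration of $C^{(n)}$ over the curve $\Pic^n(C)/f^*\Pic^0(C')$, and let $X$ be the class of a fibre. The fibre over the coset of $M$ is the projectivisation of the bundle on $\Pic^0(C')$ with fibres $\Ho^0(f_*M\otimes\xi)$, which is the Fourier--Mukai transform of $f_*M$. The bundle $f_*M$ has rank $2$ and degree $n-1$. By adjunction, its line subbundles have degree at most $\lfloor n/2\rfloor=(n-1)/2$. So $f_*M$ is semi-stable for every $M$. On an elliptic curve, this implies that its transform is semi-stable too.

It follows that $D:=-K_{C^{(n)}}=\delta-2x$ is nef on every fibre, and that $D^{n-1}X=0$. Indeed, on a fibre, $D$ is $n-1$ times the normalised hyperplane class. The class $\gamma:=D^{n-2}X$ satisfies
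\[x\cdot\gamma>0\,,\qquad D\cdot\gamma=0\,,\qquad\delta\cdot\gamma=2x\cdot\gamma\,.\]
For $\eta>0$, the class $H=\eta x+D+TX$ is ample for $T\gg0$, and $\gamma$ is a limit of positive multiples of such classes $H^{n-1}$. So it suffices to destabilise $E^{[n]}$ strictly with respect to $\gamma$.

Fix an integer $j\ge2$, and let $L$ be a line bundle of class $jx+kD+TX$ with $T\gg k\gg0$. Then $\cc_1(L)-K_{C^{(n)}}-x$ is ample. By Kodaira vanishing on the fibres $p+C^{(n-1)}$ of $b$, the sheaf $F:=b_*a^*L$ is a vector bundle with
\[\rank F=\chi(L|_{p+C^{(n-1)}})\,,\qquad\chi(F)=\chi(L\otimes\reg_C^{[n]})\,.\]
Both numbers are polynomials of degree at most one in $T$. By Riemann--Roch, up to $O(k^{n-3})$, their coefficients of $T$ are
\[\frac{k^{n-2}}{(n-2)!}\,x\cdot\gamma\qquad\text{and}\qquad\frac{k^{n-2}}{(n-2)!}\Bigl(njx+\frac n2D-\delta\Bigr)\cdot\gamma=\frac{k^{n-2}}{(n-2)!}(nj-2)\,x\cdot\gamma\,.\]
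Hence $\mu(F)=\chi(F)/\rank F+1$ is arbitrarily close to $nj-1$. Let $E$ be the dual of a stable subbundle of $F$ of maximal slope. Then $\mu<2-nj$, and $\Hom(L^{-1},E^{[n]})=\Ho^0(E\otimes F)\ne0$. The subsheaf $L^{-1}$ destabilises, because
\[\mu_\gamma(E^{[n]})=\frac{\mu-2}n\,x\cdot\gamma<-j\,x\cdot\gamma=\mu_\gamma(L^{-1})\,.\]
Since $j$ can be arbitrarily large, this proves the assertion.
\end{proof}

\end{document}
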